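# All nonlinear normal modes of diamond, and the symmetry origin of Rosenberg modes in crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diamond lattice is proved to have exactly nine symmetry-determined nonlinear normal modes, with no restriction on the wave vector or the size of the vibrational cell. Their patterns are given explicitly, and one of them lies away from the high-symmetry points of the Brillouin zone. We also prove a converse of the existence theorem for such modes: in any three-dimensional crystal with generic interactions of sufficiently large finite range, every bounded Rosenberg mode is spatially periodic and symmetry-determined. Generic diamond therefore has exactly nine Rosenberg modes. The condition on the range cannot be dropped, since all three-body valence force fields have an additional exact mode.

## 1. Introduction

In the harmonic approximation, any standing phonon wave keeps its shape for all time. Anharmonic forces usually destroy this property. The exceptional motions that retain it at finite amplitude are the nonlinear normal modes (NNMs) of Rosenberg [1].

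Sakhnenko and Chechin [2] showed that discrete symmetry can force such modes to exist, whatever the interactions are. These are the one-dimensional *bushes* of their theory. They have been surveyed by means of irreducible representations for the 230 space groups [3], and studied in chains [4], graphene [5] and cubic lattices [6]; see the review [7].

Chechin, Ryabov and Shcherbinin [8] applied the theory to diamond. They described and simulated two NNMs, and reported a total of five for the wave vectors $\mathbf k_{11}$ and $\mathbf k_{10}$ (the points Γ and X). They also stated that the high-symmetry points suffice for finding all NNMs. Their method does not address Rosenberg modes that are not forced by symmetry.

In the present paper we settle the problem of completeness. Theorem 1 gives all symmetry-determined NNMs of diamond. There are two at Γ, five at X, one at W, and one at two thirds of the way from Γ to X, so both statements of [8] need correction. Theorem 2 shows, for an arbitrary crystal, that generic interactions admit no Rosenberg modes except the symmetry-determined ones. Theorem 3 shows that this fails when the interactions are confined to bonds and bond angles.

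## 2. Rosenberg modes of a crystal

A *crystal* is a discrete set of sites $\mathcal X\subset\mathbb R^3$ with masses $m_x>0$, both invariant under a space group $G$. We assume $0\in\mathcal X$ and write $R_g$ for the linear part of $g\in G$.

Choose a finite *cluster* $\mathcal C\subset\mathcal X$, and let $J$ be the set of its unordered pairs. For atomic positions $r_x$, the potential energy is
$$
U=\sum_{g\in G}\Phi(\xi^g),\qquad \xi^g_j=|r_{gy}-r_{gx}|^2-|y-x|^2,\quad j=\{x,y\}\in J, \tag{1}
$$
where $\Phi$ is any smooth function on $\mathbb R^J$. This form covers pair, angular and many-body interactions of finite range. It is invariant under Euclidean motions and under relabelling of the atoms by $G$. The force $F_x=-\partial U/\partial r_x$ is a finite sum. We call the Taylor coefficients of $\Phi$ at $0$ the *force constants*.

A *Rosenberg mode* is a bounded, nonconstant pattern $u:\mathcal X\to\mathbb R^3$ such that
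$$
r_x(t)=x+f(t)\,u_x \tag{2}
$$
solves Newton's equations for some nonconstant function $f$ that passes through zero. Spatial periodicity is not assumed. Let $F_x(s)$ denote the force in the configuration $r_x=x+su_x$. Then (2) requires
$$
F_x(s)=\kappa(s)\,m_xu_x\quad\text{for all }x \tag{3}
$$
on a nondegenerate interval of values of $s$ containing $0$. Conversely, if (3) holds near $s=0$, any small solution of $\ddot f=\kappa(f)$ gives a motion (2).

An atom *moves* if $u_x\ne0$ and *rests* otherwise. Patterns related by an element of $G$ and a nonzero scalar factor count as one mode.

## 3. One-dimensional bushes

Let $H\subset G$ be a subgroup of finite index, with translation lattice $T$ and point group $P$. Let $\operatorname{Fix}H$ be the space of patterns with $u_{hx}=R_hu_x$ for all $h\in H$. The *vibrational bush* $V(H)$ is its subspace with fixed centre of mass, $\sum_{x\in\mathcal X/T}m_xu_x=0$.

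If $\dim V(H)=1$, a pattern $u$ spanning it is called a *symmetry-determined NNM*. In the configuration $x+su_x$ the accelerations are $H$-invariant and the total force per cell vanishes. The accelerations therefore lie in $V(H)$, and (3) holds for every $s$ and every $\Phi$. This is the existence theorem of [2]. For a stable crystal, the solutions of $\ddot f=\kappa(f)$ inside the potential well are periodic.

An invariant pattern is specified by one vector for each $H$-orbit of sites, and this vector must be fixed by the site group $H_x$. Hence
$$
\dim V(H)+p=\dim\operatorname{Fix}H=\sum_{\text{orbits }Hx}\dim(\mathbb R^3)^{H_x},\qquad p=\dim(\mathbb R^3)^P. \tag{4}
$$
We work directly with (4), so no wave vectors have to be selected in advance.

## 4. Nonlinear normal modes of the diamond lattice

Take the edge of the cubic cell to be $4$, and put
$$
d_0=(1,1,1),\quad d_1=(1,-1,-1),\quad d_2=(-1,1,-1),\quad d_3=(-1,-1,1).
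$$
The translation lattice $\Lambda$ consists of the vectors with even coordinates whose sum is divisible by $4$. The sublattices are $A=\Lambda$ and $B=\Lambda+d_0$. The bond vectors are $d_i$ at an $A$ atom and $-d_i$ at a $B$ atom.

Let $T_d$ be the group of signed permutation matrices with an even number of minus signs. Then $G=Fd\bar3m$ consists of the maps $q\mapsto Rq+t$ with $R\in T_d,\ t\in A$ or $R\in -T_d,\ t\in B$. We abbreviate $C_t=\cos(\pi t/2)$ and $S_t=\sin(\pi t/2)$.

**Theorem 1.** *Diamond has exactly nine symmetry-determined NNMs, namely those of Table 1.*

**Table 1.** Here $n$ is the index in $G$ of the symmetry group of the pattern. Enantiomorphic groups are not distinguished, since inversion exchanges them.

| Mode | Displacement at the site $(x,y,z)$ | Group | $n$ | Wave vector | Fraction at rest |
|---|---|---|---|---|---|
| 1 | $\cos(\pi x)\,(1,1,1)$ | $R\bar3m$ | 4 | Γ | 0 |
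| 2 | $(C_z-S_y,\ C_x-S_z,\ C_y-S_x)$ | $P4_132$ | 8 | X | 0 |
| 3 | $(C_x,\ C_y,\ C_z)$ | $P\bar43m$ | 8 | X | 1/2 |
| 4 | $(0,\ 0,\ \cos\pi z)$ | $Imma$ | 6 | Γ | 0 |
| 5 | $(0,\ 0,\ C_z)$ | $P\bar4m2$ | 12 | X | 1/2 |
| 6 | $(0,\ 0,\ \sin\frac{2\pi z}{3})$ | $I4_1/amd$ | 9 | $\frac23$X | 1/3 |
| 7 | $(-S_y,\ 0,\ C_y)$ | $P4_122$ | 12 | X | 0 |
| 8 | $(S_y,\ 0,\ C_y)$ | $P4_12_12$ | 12 | X | 0 |
| 9 | $C_y\,(0,\ \sin\frac{\pi x}{4},\ \cos\frac{\pi x}{4})$ | $I\bar42d$ | 24 | W | 1/2 |

Modes 1 and 2 are those of [8]. The subgroups at high-symmetry points are tabulated in [9], and patterns 8 and 9 are familiar as static distortions in α-cristobalite and chalcopyrite. Modes 4, 5 and 6 are layer versions of the three modes of a monatomic chain [4]. The main content of the theorem is that the list is complete over all subgroups.

For mode 6, note that $(0,0,\pi)$ is a reciprocal lattice vector and $\mathrm X=(0,0,\pi/2)$. Its wave vectors therefore reduce to $\pm(0,0,\pi/3)$, which are not points of high symmetry.

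### 4.1. Existence of the nine modes

By (4), it suffices to find for each pattern a group that preserves it and has three properties:

- the moving atoms form one orbit;
- their site groups contain a nontrivial rotation;
- the site groups of resting atoms fix no nonzero vector.

We use the following elements of $G$, written as images of $(x,y,z)$, with $\varepsilon=\pm1$:
$$
\theta=(z,x,y),\qquad \chi=(-x,-y,z),\qquad \iota=(1-x,1-y,1-z),
$$
$$
\gamma=(x+1,z-1,-y-1),\qquad \gamma_\varepsilon=(\varepsilon z+1,\,y+1,\,1-\varepsilon x),\qquad \sigma=(2-x,z,2-y).
$$
In each case invariance follows by substitution. For mode 9 one uses $C_z=C_xC_y$ on $A$.

*Modes 1 and 4.* Take $\Lambda$ and $\iota$, together with $\theta$ or $\chi$ respectively.

*Mode 2.* Take $\langle\theta,\gamma\rangle$. Since $\gamma^4$ is the translation $(4,0,0)$, this group contains $4\mathbb Z^3$. Modulo $4\mathbb Z^3$, the map $\gamma$ sends $0\mapsto d_1\mapsto(2,2,0)$ and $(0,2,2)\mapsto d_0$. Together with $\theta$ this reaches all eight atoms of the cubic cell.

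*Mode 3.* Take $4\mathbb Z^3$ and the full site group of $d_0$. This group is transitive on $A$, contains $\theta$, and contains three half-turns at every $B$ atom.

*Modes 5 and 6.* Take $\chi$ and the translations $(2,\pm2,0)$. They act transitively on each layer $z=\text{const}$ and give a half-turn at every atom. For mode 5, add the rotoinversions $\bar4$ about $z$ at $d_0$ and $d_1$. They act on layers by $z\mapsto\pm2-z$. For mode 6, add $\bar4$ about $z$ at $0$ and the inversion $q\mapsto(1,3,3)-q$. They act by $z\mapsto-z$ and $z\mapsto3-z$.

*Modes 7 and 8.* For the pattern $(\varepsilon S_y,0,C_y)$, take $\chi$, $\gamma_\varepsilon$ and the translations $(2,0,\pm2)$. This group is transitive on all atoms.

*Mode 9.* Take $\langle\chi,\sigma\rangle$. It contains the translation $(\sigma^2\chi)^2=(0,4,0)$, hence also $(0,0,4)$, and $(\sigma\chi)^2=(4,2,2)$. Modulo these, $A$ consists of the four neighbours of $d_0$, which $\sigma$ permutes cyclically, and $B$ consists of $d_0,\dots,d_3$. The rotoinversion $\sigma$ fixes $d_0$, and it fixes $d_1$ modulo $(0,0,4)$. Finally, $\chi$ carries $d_0,d_1$ to $d_3,d_2$.

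The nine modes are distinct. Modes 1–3 are directed along bonds and have respectively 2, 8 and 4 different nonzero displacement vectors. The others are directed along cube axes. Modes 4–6 are collinear and differ in the fraction of resting atoms. Among the noncollinear modes 7–9, only mode 9 has resting atoms. Modes 7 and 8 are distinguished by the relation
$$
u_{q+d}\cdot d=\varepsilon\,u_q\cdot d\qquad\text{for every bond }(q,q+d). \tag{5}
$$
It follows, for $q\in A$, from $S_{y+d_y}=d_yC_y$ and $d_xd_y=d_z$.

### 4.2. Site symmetry of an arbitrary mode

Let $u$ be any symmetry-determined NNM, and let $H$ be its *full* symmetry group in $G$. Then $V(H)=\mathbb Ru$.

The site group $T_d$ acts on the four bonds as the full permutation group. The fixed space of a subgroup thus has dimension one less than its number of orbits on the bonds. We use two consequences.

- A subgroup with no fixed vector is transitive on the bonds. It contains all three half-turns or a rotoinversion $\bar4$.
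- A subgroup whose fixed space is a line contains a rotation about that line. This is a threefold rotation about a bond or a half-turn about a cube axis.

We also use a composition rule. If $H$ contains elements with the same linear part $R$ fixing $q$ and $q'$, then
$$
(1-R)(q-q')\in T. \tag{6}
$$

**Lemma 1.** *The point group of $H$ fixes no nonzero vector.*

*Proof.* Suppose $p\ge1$. Each orbit contributes at least $p$ to (4), and the total is $p+1$. So there is one orbit, or else $p=1$ and there are two. We show that in both cases $u$ is constant on $A$ and on $B$. The two values are then opposite, so $\iota\in H$, which contradicts $p\ge1$.

Suppose there are two orbits. Every site group then contains a rotation about the direction fixed by $P$, and $u$ is constant on each orbit. If this is a bond direction, then $P\subset T_d$ and the orbits are $A$ and $B$. If it is the $z$ axis, (6) gives $(2,\pm2,0)\in T$. The group $H$ acts on the layers by shifts, so the two orbits are the even and odd layers, again $A$ and $B$.

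Suppose there is one orbit. Then $|H_q|=2$ if $p=1$, and $|H_q|=1$ if $p=2$. Moreover,
$$
24/|H_q|=[G:H]=(48/|P|)\,[\Lambda:T].
$$
If $p=2$, then $|P|\le2$, so $T=\Lambda$, as required. If $p=1$, then $|P|=4[\Lambda:T]$. Since $P$ fixes a vector, either $T=\Lambda$, or $P=C_{4v}$ and $[\Lambda:T]=2$.

In the last case take the fourfold axis along $z$. It permutes the generators $(\pm2,0,2)$, $(0,\pm2,2)$ of $\Lambda$, so none of them lies in $T$. Thus $T=\{t\in\Lambda:t_z\equiv0\bmod4\}$. But an element of $H$ with linear part $\operatorname{diag}(-1,1,1)$ shifts $z$ by an odd number. Its square is a translation with $t_z\equiv2\bmod4$, a contradiction. ∎

By (4), exactly one orbit now contributes, and it contributes one dimension. This gives two properties.

**(I)** The moving atoms form one orbit. Each moves along a threefold or twofold axis of its site group.

**(II)** The site group of a resting atom permutes its four neighbours transitively. These neighbours all move, and their displacements sum to zero.

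Indeed, if a resting atom had one resting neighbour, all four would rest. Repeating the argument would give $u=0$. The sum vanishes because the site group fixes it.

### 4.3. Vibrational patterns with threefold axes

Normalize $u(0)=d_0$, so that $\theta\in H$. The displacement of every moving atom is one of its bond vectors, and we say that it *points at* the corresponding neighbour. Since $\theta$ fixes the site $d_0$, either $u(d_0)=0$ or $u(d_0)=-d_0$. By (I), an atom that is pointed at therefore rests or points back. In particular, $d_1$ does not point at $0$.

**Case 1: $d_0$ rests.** Call an atom a *target* if it is pointed at. All targets are equivalent to $d_0$. Its site group contains $\theta$ and is transitive on the bonds, so it contains all twelve rotations of the tetrahedron.

If $d_1$ moved, its target would be $q=d_1-d_j$ with $j=0,2$ or $3$. Then $d_0-q$ equals $(1,3,3)$, $(-1,3,1)$ or $(-1,1,3)$. Apply (6) with $\theta$, the half-turn about $y$, or the half-turn about $z$, respectively. This puts $(-2,2,0)$ or $(-2,0,2)$ in $T$. The rotated copies of either vector generate $\Lambda$, so $d_0$ and $d_1$ would be equivalent, which is impossible. Hence $d_1$ rests, and so does every neighbour of a moving atom.

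If the site group of $d_1$ contains a half-turn about $y$ or $z$, then (6) and $\theta$ give $4\mathbb Z^3\subset T$. Otherwise it contains $\bar4$ about $x$. This operation or its inverse takes $d_0$ to $d_0-(0,0,4)$, and its square gives $(0,4,4)\in T$. The rotated copies of $(0,4,4)$ generate all vectors of $4\mathbb Z^3$ with coordinate sum divisible by $8$.

In either event, every site of $d_0+4\mathbb Z^3$ is a target. Every $A$ atom is adjacent to one of them and points at it by (II). This is mode 3.

**Case 2: $u(d_0)=-d_0$.** The moving atoms form pairs of *partners* pointing at each other. There are three possibilities for $d_1$.

(a) $u(d_1)=-d_0$. By $\theta$ and (I), all neighbours of a moving atom have the opposite displacement. This is mode 1.

(b) $u(d_1)=-d_2$ or $-d_3$. The reflection $y\leftrightarrow z$ exchanges these options, so assume $u(d_1)=-d_3$. Choose $g\in H$ with $g(0)=d_1$. Then $g^{-1}(0)$ is one of $d_1,d_2,d_3$. After multiplying $g$ on the right by a power of $\theta$, we have $g(d_1)=0$.

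The linear part of $g$ now sends $d_1\mapsto-d_1$, $d_0\mapsto-d_3$ and $d_3\mapsto-d_0$. Hence $g=(y+1,x-1,-z-1)$ and $g\theta=\gamma$. Thus $H\supset\langle\theta,\gamma\rangle$, and $u$ is mode 2 by Section 4.1.

(c) $u(d_1)=0$. The only moving neighbour of a moving atom is then its partner. For $j=2,3$, the sites $d_1$ and $d_0-d_j$ rest. By (II), their respective neighbours $d_1-d_j$ and $d_1-d_j+d_0$ move. These two atoms are bonded, so they are partners and $u(d_1-d_j)=d_0$.

Together with the atom at $0$, this gives three neighbours of $d_1$ with displacement $d_0$. The fourth cannot cancel them, contrary to (II). So (c) does not occur.

### 4.4. Vibrational patterns with twofold axes

Normalize $u(0)=e_z$, so that $\chi\in H$. Every site group now contains a half-turn. Note that $\chi$ exchanges $d_0$ with $d_3$, and $d_1$ with $d_2$.

**Case 1: some neighbour of $0$ has a half-turn about $z$.** By (6), $T$ contains one of the vectors $(2,\pm2,0)$. It contains the other as well. Indeed, the remaining pair of neighbours has either a half-turn about $z$, and then (6) applies again, or a half-turn about $x$ or $y$, which exchanges the two vectors up to sign.

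Thus $u$ is constant on layers, and $\chi$ forces $u=w(z)e_z$ with $w\in\{0,\pm1\}$. For a moving layer $z$, put $\delta=w(z)$. By (I), the pair
$$
\big(\delta\,w(z+\delta),\ \delta\,w(z-\delta)\big)
$$
is the same for all moving layers. If one entry is $1$, two adjacent layers move identically. Then both entries are $1$ and $u$ is constant, which is excluded.

At a resting layer, (II) gives $w(z+1)=-w(z-1)$. Each remaining pair therefore determines $w$ recursively. The pair $(-1,-1)$ gives mode 4, and $(0,0)$ gives mode 5. The pairs $(-1,0)$ and $(0,-1)$ give mode 6, up to a scalar factor and a shift of the layers.

**Case 2: no neighbour of $0$ has a half-turn about $z$.** Every bond has a moving end, so bonded atoms never have parallel half-turns. Hence each atom has exactly one half-turn, whose direction we call its *axis*. A resting atom has $\bar4$ about its axis.

After the reflection $x\leftrightarrow y$, if necessary, $d_0$ has axis $x$. Its half-turn is $\sigma^2$, so $(\sigma^2\chi)^2=(0,4,0)\in T$.

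We claim that $d_1$ also has axis $x$. Otherwise its axis is $y$, and the same computation gives $(4,0,0)\in T$. Composing $\chi$ with these two translations shows that every $A$ atom has axis $z$. Then $d_0$ cannot rest, because $\bar4$ about $x$ would give it a neighbour with axis $y$. Nor can it be equivalent to $0$, because its neighbours share an axis and those of $0$ do not. This proves the claim.

If $d_0$ rests, then $H\supset\langle\chi,\sigma\rangle$ and $u$ is mode 9. If $d_1$ rests, we reduce to this situation by applying the half-turn about $x$ at $0$ and changing the sign of $u$.

Otherwise all atoms move, and the four neighbours of each atom share an axis. So $A$ has axis $z$ and $B$ has axis $x$. Call a bond $d$ at the atom $q$ *forward* or *backward* according as $u_q\cdot d=1$ or $-1$. The half-turn at $q$ exchanges the two bonds of each kind. By (I), $H$ is transitive on forward bond ends and on backward bond ends.

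Consequently, either every bond has one end of each kind, or none does. This is relation (5) with $\varepsilon=1$ or $-1$. Since the axes are known, (5) determines $u$ bond by bond from $u(0)$. We obtain mode 8 or mode 7, and Theorem 1 is proved. ∎

## 5. Dynamics beyond the symmetry-determined modes

### 5.1. Generic interactions in an arbitrary crystal

We return to the general crystal of Section 2. Choose $\rho$ so that every closed ball of radius $\rho$ meets the orbit $G0$, and put
$$
\mathcal C_r=\{x\in\mathcal X:|x|\le r\},\qquad K=48\,|\mathcal C_{7\rho}|,\qquad r_*=(2K+7)\rho .
$$

**Theorem 2.** *Let $\mathcal C\supset\mathcal C_{r_*}$, and prescribe arbitrarily all force constants up to some order $\nu$. There is a nonzero polynomial $\Pi$ in finitely many force constants of higher order with the following property. If $\Pi\ne0$, every Rosenberg mode of (1) is a symmetry-determined NNM, and its symmetry group has index at most $K$ in $G$.*

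One may thus fix the equilibrium conditions, the phonon spectrum and any finite number of anharmonic orders. The conclusion holds for an open dense set, of full measure, of the remaining constants that enter $\Pi$.

**Corollary.** *Every crystal has finitely many symmetry-determined NNMs. For the interactions of Theorem 2 it has no localized or spatially aperiodic Rosenberg modes. For diamond with these interactions, the Rosenberg modes are exactly the nine of Table 1.*

For the first assertion, note that symmetry-determined NNMs exist for all interactions, so they obey the index bound. The finitely generated group $G$ has only finitely many subgroups of index at most $K$.

The proof first splits (3) into separate balance conditions for each type of local environment. This parallels the balanced colourings of coupled-cell networks [10]. We then bound the number of environments and pass from local to global symmetry. That passage (Step 4) adapts the local criterion of Delone, Dolbilin, Shtogrin and Galiulin [11, 12].

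**Lemma 2.** *Fix $k_0$ and the force constants of order at most $\nu$. There is a nonzero polynomial $\Pi$ in finitely many higher force constants such that $\Pi\neq0$ implies the following. Let $k\le k_0$. Let $\xi_1,\dots,\xi_k:\mathbb R\to\mathbb R^J$ be distinct polynomial maps of degree at most two that vanish at $0$, and let $v_1,\dots,v_k:\mathbb R\to\mathbb R^J$ be affine. If*
$$
E(\Phi)(s):=\sum_{i=1}^k\nabla\Phi(\xi_i(s))\cdot v_i(s)
$$
*vanishes to infinite order at $s=0$, then $v_i\equiv0$ whenever $\xi_i\not\equiv0$.*

*Proof.* Fix $k$. The coefficients of the $\xi_i$ and $v_i$ form a parameter $\omega\in\mathbb R^N$, with $N=4k|J|$. Call $\omega$ *bad* if the $\xi_i$ are distinct and, for some $i$, both $\xi_i\not\equiv0$ and $v_i\not\equiv0$. The bad set is semialgebraic.

Fix a bad $\omega$ and such an $i$. For all small $s>0$, the points $\xi_1(s),\dots,\xi_k(s)$ are distinct, and $\xi_i(s)$ and $v_i(s)$ are nonzero. Choose such values $s_1>s_2>\cdots$ decreasing so fast that $\xi_i(s_l)$ is farther from $0$ than all the points belonging to later values.

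A polynomial $\Psi$ can have arbitrary gradients at finitely many points. The functionals $\Psi\mapsto E(\Psi)(s_l)$ are therefore linearly independent. So $E$, as a linear map from polynomials on $\mathbb R^J$ to $\mathbb R[s]$, has infinite rank. Its rank remains infinite on the polynomials with no terms of degree $\le\nu$, since these have finite codimension.

Let $M_n(\omega)$ be the matrix taking the coefficients of $\Psi$ of degrees $\nu+1,\dots,n+1$ to the coefficients of $s^0,\dots,s^n$ in $E(\Psi)$. Terms of higher degree do not affect these coefficients. The entries of $M_n$ are polynomials in $\omega$. Its rank is nondecreasing in $n$ and tends to infinity for each bad $\omega$.

The algebraic sets $\{\omega:\operatorname{rank}M_n(\omega)\le N\}$ decrease with $n$, so they stabilize by Hilbert's basis theorem. Hence there is a single $n$ with $\operatorname{rank}M_n(\omega)>N$ for all bad $\omega$.

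Let $D$ be the number of force constants of orders $\nu+1,\dots,n+1$. For each bad $\omega$, those for which $E(\Phi)$ vanishes through order $n$ form an affine space of dimension at most $D-N-1$, or the empty set. The union over all bad $\omega$ is semialgebraic and has dimension at most $D-1$. A semialgebraic set has the same dimension as its Zariski closure [13, §2.8], so this union lies in the zero set of a nonzero polynomial. Take the product of these polynomials over $k\le k_0$. ∎

*Proof of Theorem 2.* Take $\Pi$ from Lemma 2 with $k_0=96|\mathcal C|$, and let $u$ be a Rosenberg mode.

Call $g,g'\in G$ *adjacent* if $|g0-g'0|\le2\rho$. Any two elements are joined by a chain of adjacent ones, because touching Voronoi cells of $G0$ have centres at most $2\rho$ apart. Recall also that a site group has order at most $48$.

**Step 1: balance conditions.** The *colour* of $g$ is $c(g)=(a,b)\in\mathbb R^J\times\mathbb R^J$, where, for $j=\{x,y\}$,
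$$
a_j=(gy-gx)\cdot(u_{gy}-u_{gx}),\qquad b_j=|u_{gy}-u_{gx}|^2 .
$$
Along the mode, $\xi^g=2sa+s^2b=:\xi_c(s)$. For a colour $c$ that occurs, a pair $j$ and a site $z$, define
$$
D_{c,j}(z)=\sum(z'-z),\qquad Y_{c,j}(z)=\sum(u_{z'}-u_z).
$$
Both sums run over the elements $g$ of colour $c$ for which $gj$ contains $z$, and $z'$ is the other site of $gj$. Differentiating (1) gives
$$
F_z(s)=2\sum_{c,j}\partial_jΦ(\xi_c(s))\,\big[D_{c,j}(z)+sY_{c,j}(z)\big].
$$

A field $Z$ is a multiple of the field $m_zu_z$ exactly when all the minors
$$
m_yu_y^\beta\,Z^\alpha(z)-m_zu_z^\alpha\,Z^\beta(y)
$$
vanish, where $y,z$ are sites and $\alpha,\beta$ are Cartesian indices. Apply one such minor to (3). The result has the form $E(\Phi)(s)=0$ and involves at most $96|\mathcal C|$ colours. By Lemma 2, this minor vanishes on $D_{c,j}$ and $Y_{c,j}$ for each $c\ne0$. Since the minor is arbitrary, there are constants $\lambda_{c,j},\mu_{c,j}$ such that, at all sites,
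$$
D_{c,j}(z)=\lambda_{c,j}m_zu_z,\qquad Y_{c,j}(z)=\mu_{c,j}m_zu_z\qquad(c\ne0). \tag{7}
$$

If $b_j>0$, then $\mu_{c,j}<0$. Otherwise, at a site $z$ where the sums have $l\ge1$ terms,
$$
\sum\big(|u_{z'}|^2-|u_z|^2\big)=2u_z\cdot Y_{c,j}(z)+lb_j\ge lb_j .
$$
Some $z'$ would then satisfy $|u_{z'}|^2\ge|u_z|^2+b_j$. The sums at $z'$ are nonempty too, so repeating the argument would make $u$ unbounded.

In particular, $Y_{c,j}$ is nonzero at every moving atom, and we obtain:

> $(*)$ If the colour $c$ has $b_j>0$, every moving atom lies in $gj$ for some $g$ of colour $c$.

**Step 2: every point is within $5\rho$ of a moving atom.** Let $y$ be a moving atom nearest to a point $o$, and suppose $\ell=|y-o|\ge2\rho$. Choose $z=g0$ within $\rho$ of the point of the segment $[y,o]$ at distance $2\rho$ from $y$. Then $|z-y|\le3\rho$ and $|z-o|\le\ell-\rho$, so $z$ rests.

For $c=c(g)$ and $j=\{0,g^{-1}y\}$ we have $b_j=|u_y|^2>0$, and (7) gives $D_{c,j}(z)=0$. Thus $z$ is the mean of the sites $z'$ in this sum. Each of them moves, because $|u_{z'}|^2=b_j$, and each lies within $3\rho$ of $z$. Averaging over them,
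$$
\ell^2\le\overline{|z'-o|^2}=|z-o|^2+\overline{|z'-z|^2}\le(\ell-\rho)^2+9\rho^2 .
$$
Hence $\ell\le5\rho$.

**Step 3: there are at most $K$ colours.** Since $u$ is nonconstant, it is nonconstant on some $g\mathcal C_{2\rho}$. So some colour has $b_j>0$ for a pair $j=\{0,x\}$ with $|x|\le2\rho$. By $(*)$, every moving atom lies within $2\rho$ of an atom with a different displacement. By Step 2, $u$ is then nonconstant on every $g\mathcal C_{7\rho}$.

Thus every colour has $b_j>0$ for some $j\subset\mathcal C_{7\rho}$. Fix one moving atom $z$. By $(*)$, each colour is carried by some $g$ with $z\in g\mathcal C_{7\rho}$. There are at most $K$ such elements.

**Step 4: equal colours give global symmetries.** Put $r_i=(7+2i)\rho$ for $0\le i\le K$. The number of different restrictions of colours to $\mathcal C_{r_i}$ is nondecreasing in $i$ and lies between $1$ and $K$. So for some $i<K$, the restriction to $\mathcal C_{r_i}$ determines the restriction to $\mathcal C_{r_{i+1}}$.

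Suppose $c(hg)=c(g)$, and let $g'$ be adjacent to $g$. Since $g'\mathcal C_{r_i}\subset g\mathcal C_{r_{i+1}}$, the colours of $g'$ and $hg'$ agree on $\mathcal C_{r_i}$, and hence on $\mathcal C_{r_{i+1}}$. Continuing along chains, we obtain this agreement for every $g'\in G$.

Fix a small $s>0$. The correspondence $x+su_x\mapsto hx+su_{hx}$ preserves distances within each $g'\mathcal C_{r_{i+1}}$, so on each it is given by an isometry. Adjacent clusters share a copy of $\mathcal C_{7\rho}$, which contains four noncoplanar sites. As $u$ is bounded, $s$ can be chosen so that these stay noncoplanar in every copy. All the isometries therefore coincide.

This common isometry differs from $h$ by a bounded amount on $\mathcal X$, so its linear part is $R_h$. It follows that $u_{hx}-R_hu_x$ is constant. Thus $h$ preserves all colours, and $Y_{c,j}(hz)=R_hY_{c,j}(z)$. Choosing $\mu_{c,j}\neq0$ in (7) gives $u_{hz}=R_hu_z$.

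So the colour classes are exactly the cosets $Hg$ of the symmetry group $H$ of $u$, and $[G:H]\le K$. In particular, $u$ is periodic under the translation lattice $T$ of $H$.

**Step 5: the bush is one-dimensional.** The sum of $Y_{c,j}$ over a cell vanishes, so (7) gives $u\in V(H)$. Let $v\in V(H)$ satisfy $\sum_{\mathcal X/T}m_zu_z\cdot v_z=0$. For any $g$ and $j=\{x,y\}$, (7) yields
$$
0=\sum_{z\in\mathcal X/T}v_z\cdot D_{c(g),j}(z)=-[H:T]\,(gy-gx)\cdot(v_{gy}-v_{gx}).
$$
So $v$ preserves all distances in $g\mathcal C$ to first order. Since this cluster spans space, $v$ is an infinitesimal rigid motion on it. By the overlaps used in Step 4, it is the same motion for all $g$. A periodic infinitesimal rigid motion is a translation, and the centre-of-mass condition makes it zero. Hence $V(H)=\mathbb Ru$. ∎

### 5.2. An additional mode of valence force fields

A *three-body valence force field* on diamond is the interaction (1) with $\mathcal C=\{0,d_0,d_1\}$. Equivalently, each bond angle contributes the same smooth function of its two arms, symmetric in the arms and invariant under $O(3)$. This class includes Keating's model [14] and all pair potentials between first and second neighbours.

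Write each site uniquely as $q=\sum n_id_i$, with integers $n_i$ whose sum is $0$ on $A$ and $1$ on $B$.

**Theorem 3.** *The pattern $u_q=\sum_{i=0}^3(-1)^{n_i}d_i$ is a Rosenberg mode of every three-body valence force field. It is not symmetry-determined.*

*Proof.* At a given atom, put $\eta=1$ on $A$ and $\eta=-1$ on $B$, and let $\tau_i=\eta(-1)^{n_i}$. Passing along bond $i$ changes only $n_i$. So in the configuration $q+su_q$ this bond is $\eta\alpha_id_i$, with $\alpha_i=1-2s\tau_i$. At its far end, the bond with index $j\ne i$ is $-\eta\bar\alpha_jd_j$, with $\bar\alpha_j=1+2s\tau_j$.

For an angle with arms $(\alpha d_i,\beta d_j)$, the gradient of its energy with respect to the first arm has the form $Q(\alpha,\beta)d_i+Q'(\alpha,\beta)d_j$. The functions $Q,Q'$ do not depend on $i,j$, and reversing both arms reverses the gradient. Adding the angles in which the atom is the vertex and those in which it is an end, we get
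$$
F=\eta\sum_{i\ne j}\Big\{\big[Q(\alpha_i,\alpha_j)+Q(\alpha_i,\bar\alpha_j)\big]d_i+\big[Q'(\alpha_i,\alpha_j)+Q'(\alpha_i,\bar\alpha_j)\big]d_j\Big\},
$$
where the sum is over ordered pairs.

Since $\{\alpha_j,\bar\alpha_j\}=\{1\pm2s\}$, both brackets depend only on $s$ and $\tau_i$. Using $\sum_{j\ne i}d_j=-d_i$ and $\tau_i=\pm1$, we obtain
$$
F=\eta\sum_i\big[\kappa_0(s)+\kappa_1(s)\tau_i\big]d_i=\kappa_1(s)\,u_q ,
$$
with the same functions $\kappa_0,\kappa_1$ at all sites. This is (3).

Finally, $|u(d_0)|=2\sqrt3$ and $|u(d_0-d_1)|=4$. The moving atoms thus do not form one orbit, and property (I) fails. ∎

This pattern combines the four arms of the L point, where Table 1 has no mode. By Theorem 2, an arbitrarily weak generic interaction of longer range destroys it as a Rosenberg mode.

## 6. Conclusion

Diamond has exactly nine symmetry-determined nonlinear normal modes. For generic interactions of sufficiently large range these are all of its Rosenberg modes, and the same equivalence between Rosenberg modes and one-dimensional bushes holds in every three-dimensional crystal.

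Two practical consequences follow. A search restricted to the high-symmetry points can miss exact modes, as mode 6 shows. Conversely, a pattern that is exact in a valence force field need not be protected by symmetry, as Theorem 3 shows.

The radius $r_*$ has not been optimized, and the polynomial $\Pi$ is shown to exist but is not computed. The stability of the nine modes depends on the interactions and is not treated here.
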